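\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\title{Maximality loci of pluricanonical forms\\ in large residue characteristic}
\author{Claude}
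\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temkin has shown that, in residue characteristic zero, the K\"ahler seminorm of a pluricanonical form on a compact quasi-smooth Berkovich space is maximal along a piecewise linear subspace. We prove the same statement in every dimension $n$ and every residue characteristic $p>(n+1)!$. No assumption is made on the existence of a good model.
\end{abstract}

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attached to a canonical form on a smooth proper variety over $\mathbb{C}((t))$ a finite polyhedron inside its Berkovich analytification. For a Calabi--Yau variety, this skeleton is the base of the non-archimedean Strominger--Yau--Zaslow fibration. Musta\c{t}\u{a} and Nicaise \cite{MN} extended the construction to pluricanonical forms over complete discretely valued fields, and computed it on any model with strict normal crossings. Temkin \cite{Tem} gave an intrinsic definition over an arbitrary non-archimedean field. A pluricanonical form $\phi$ on a quasi-smooth space $X$ has a \emph{K\"ahler seminorm} $\|\phi\|:X\to\R_{\geq0}$, and for compact $X$ one considers the \emph{maximality locus}
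\[
M(\phi):=\{x\in X:\|\phi\|(x)=\max_X\|\phi\|\}.
\]

It is not clear from this definition that $M(\phi)$ has any finiteness property. Temkin proves that it is a compact piecewise linear subspace when $X$ has a semistable model, and for every $X$ when the residue characteristic is zero \cite[\S8]{Tem}. The second result uses alterations. It works because a tamely ramified cover preserves the K\"ahler seminorm. A wildly ramified cover does not, and the case of positive residue characteristic is left open in \cite{Tem}. As far as we know, the results in the literature for that case all require a good model, and such models are known to exist only in low dimension.

We settle the problem in every dimension, apart from finitely many primes that depend on the dimension alone.

\begin{theorem*}[The maximality locus is piecewise linear, Theorem \ref{main}]
Let $k$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, of residue characteristic $p>(n+1)!$. Let $X$ be a compact quasi-smooth strictly $k$-analytic space of pure dimension $n$, and let $\phi\in H^0(X,\omega_X^{\otimes m})$ be non-zero, with $m\geq1$. Then $M(\phi)$ is a compact piecewise linear subspace of $X$.
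\end{theorem*}

The field $k$ may have characteristic $0$ or $p$. The primes $p\leq(n+1)!$ are not settled here; see Remark \ref{small-primes}.

For an $n$-tuple $g$ of invertible functions, write $\dlog g=\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_n}{g_n}$. The K\"ahler seminorm is the infimum of the infinitely many functions $|\phi/(\dlog g)^{\otimes m}|$. We deduce the theorem from the fact that finitely many of them already give the sharp upper bound for $\|\phi\|$.

\begin{theorem*}[Finitely many logarithmic charts suffice, Theorem \ref{finite-charts}]
Let $k$ be as above. Let $V\subseteq\A^N_k$ be a smooth connected closed subvariety of dimension $n$ that meets the closed unit polydisc, and let $X\subseteq V^\an$ be the intersection. Let $\phi\in H^0(V,\omega_V^{\otimes m})$ be non-zero. Then there are a dense open $V'\subseteq V$ and \'etale maps $g^{(1)},\dots,g^{(s)}:V'\to\Gm^n$ such that
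\[
\min_j\big|\phi/(\dlog g^{(j)})^{\otimes m}\big|\leq\max_X\|\phi\|\qquad\text{on }X\cap V'^{\an}.
\]
\end{theorem*}

This in turn follows from a comparison of an arbitrary valuation with the Gauss valuation of a polydisc (Theorem \ref{comparison}), which we prove by induction on $n$. Given a valuation, we embed the variety by an orthonormal basis of a large linear system. We then project it finitely onto $\PP^n$, and project the ramification divisor finitely onto $\PP^{n-1}$. Both maps have large degree. However, near the centre of the valuation their degrees are at most $n!$ and $(n+1)!$. So everything that the induction sees is tame.

The constant $n!$ has the same origin as in Albanese's method of projecting from points of high multiplicity \cite{Alb}, which Abhyankar used for threefolds \cite{Abh}, and as in Mumford's bound for the multiplicities of Chow semistable varieties \cite{Mum}. Fibring by curves with tame monodromy is an idea of Abramovich and de Jong \cite{AdJ}. In their work the bound on the characteristic depends on the variety.

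\subsection*{Outline of the paper}
Section \ref{sec:background} recalls what we need about valued fields and K\"ahler seminorms, and studies logarithmic forms for valuations of arbitrary rank. Section \ref{sec:projections} constructs the two projections. Section \ref{sec:proof} contains the induction and the proofs of the two theorems.

\section{K\"ahler seminorms and logarithmic forms}\label{sec:background}

\subsection*{Notations and conventions}
Valuations are written multiplicatively and may have any rank. A valuation is \emph{real} if it takes values in $\R_{\geq0}$. The valuation ring and the residue field of a valued field $F$ are $F^\circ$ and $\wt F$, and a tilde also denotes reduction. An algebraic closure $F^\alg$ always carries a chosen extension of the valuation, and $F^\sh\subseteq F^\alg$ is the strict henselization.

By an ACVF we mean an algebraically closed, non-trivially valued field of residue characteristic $p>0$. The letter $k$ always denotes an ACVF, and differentials are taken over $k$. A \emph{valued function field of dimension $n$} is a finitely generated extension $F/k$ of transcendence degree $n$, with a valuation extending that of $k$.

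\subsection{Algebraically closed valued fields}

We use the following two standard results.

\begin{theorem}[Robinson \cite{Rob}; see also \cite{HHM}]\label{robinson}
The theory of algebraically closed non-trivially valued fields eliminates quantifiers in the language of rings with the relation $|x|\leq|y|$. In particular it is model complete. It becomes complete once the characteristic and the residue characteristic are fixed.
\end{theorem}

A valued field is \emph{maximally complete} if it has no proper immediate extension. A maximal immediate extension of an ACVF is an ACVF. A finite linearly independent family $(f_i)$ in a valued extension of $k$ is \emph{separated} if $|\sum a_if_i|=\max|a_if_i|$ for all $a_i\in k$. It is \emph{orthonormal} if in addition every $|f_i|=1$.

\begin{theorem}[{\cite[Proposition 12.1]{HHM}}]\label{separated}
If $k$ is maximally complete, every finite-dimensional $k$-subspace of a valued extension of $k$ has a separated basis.
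\end{theorem}

Give $k(u_1,\dots,u_n)$ the Gauss valuation, and put
\[
E_n=E_n(k):=k(u_1,\dots,u_n)^\sh,\qquad du:=du_1\wedge\dots\wedge du_n.
\]
The value group of $E_n$ is $|k^\times|$, and $E_n^\circ$ is a filtered colimit of \'etale $k^\circ[u_1,\dots,u_n]$-algebras. Every element of $E_n^\times$ is a constant times a unit. Hence
\begin{equation}\label{gauss}
\dlog g\in E_n^\circ\,du\qquad\text{for all }g\in(E_n^\times)^n.
\end{equation}

\begin{lemma}\label{transfer}
Let $V\subseteq\A^N_k$ be a smooth connected closed subvariety of dimension $n$, with coordinate functions $T_i$, and let $\phi\in H^0(V,\omega_V^{\otimes m})$. Suppose that for some ACVF $k_1\supseteq k$ there is a $k_1$-embedding of fields $\iota:k_1(V)\to E_n(k_1)$ with
\[
|\iota T_i|\leq1\ \text{ for all }i,\qquad |\iota\phi/du^{\otimes m}|>1.
\]
Then there is such an embedding with $k_1=k$.
\end{lemma}

\begin{proof}
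Write $\iota\phi=\lambda\epsilon\,du^{\otimes m}$ with $\lambda\in k_1$, $|\lambda|>1$ and $|\epsilon|=1$. At a finite stage of the colimit we find:
\begin{itemize}
\item an \'etale $k_1^\circ[u]$-algebra $B$ with non-empty special fibre, and a unit $\epsilon\in B^\times$;
\item elements $b_1,\dots,b_N\in B$ defining a morphism $\operatorname{Spec}(B\otimes k_1)\to V$ under which $\phi$ pulls back to $\lambda\epsilon\,du^{\otimes m}$.
\end{itemize}
Present $B$ as $k_1^\circ[u,Z_1,\dots,Z_r]/(P_1,\dots,P_r)$ with $\det(\partial P_i/\partial Z_j)$ invertible in $B$. The conditions above then consist of finitely many polynomial identities, the integrality of finitely many coefficients, the inequality $|\lambda|>1$, and the existence of an integral point at which all $|P_i|<1$. By model completeness, such data exist over $k$.

The special fibre of the new algebra $B$ is non-empty and \'etale over $\wt k[u]$, so it has a point above the generic point. This gives a $k^\circ[u]$-homomorphism $B\to E_n(k)^\circ$, and hence a map $k[V]\to E_n(k)$. That map is injective because the image of $\phi$ is non-zero.
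\end{proof}

\subsection{The K\"ahler seminorm}

In this subsection the valuation of $k$ is real and complete. Let $X$ be a quasi-smooth $k$-analytic space of pure dimension $n$. For $x\in X$, the K\"ahler seminorm on $\Omega_{\mathcal{H}(x)/k}$ is the largest non-archimedean $\mathcal{H}(x)$-seminorm with $\|df\|\leq|f|$ for all $f$. Completing, and passing to exterior and tensor powers, defines $\|\phi\|(x)$ for a section $\phi$ of $\omega_X^{\otimes m}$ \cite[\S\S4--6]{Tem}.

Bounded derivations extend uniquely to completions, so the seminorm can be computed on any dense subfield of $\mathcal{H}(x)$ containing $k$. Suppose that $x\in V^\an$ for a smooth connected variety $V$ with function field $F$, and that $\phi$ is algebraic. If $x$ does not lie above the generic point of $V$, then $\|\phi\|(x)=0$. Otherwise $x$ is a real valuation on $F$. Since $\Omega^n_{F/k}$ is a line, we then have
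\begin{equation}\label{inf}
\|\phi\|(x)=\inf\big\{\,|\phi/(\dlog g)^{\otimes m}|(x)\ :\ g\in(F^\times)^n,\ \dlog g\neq0\,\big\}.
\end{equation}

Let $S_n\cong\R_{>0}^n$ be the standard skeleton of $\Gm^{n,\an}$. It consists of the points at which $|\sum c_\alpha T^\alpha|=\max|c_\alpha T^\alpha|$ for every Laurent polynomial. Piecewise linear subspaces are understood in the sense of \cite[\S7]{Tem}; they are called skeleta in \cite[\S4]{Duc}. For a closed subset of a compact space, this property can be checked on a finite cover by affinoid domains.

\begin{theorem}\label{known}
Let $X$ be Hausdorff, quasi-smooth and strictly $k$-analytic of pure dimension $n$, and let $\phi\in H^0(X,\omega_X^{\otimes m})$.
\begin{enumerate}[label=(\alph*)]
\item \emph{(\cite[\S6]{Tem})} The function $\|\phi\|$ is upper semicontinuous.
\item \emph{(\cite[Th\'eor\`eme 5.1]{Duc})} For finitely many morphisms $g^{(j)}:X\to\Gm^{n,\an}$, the union of the sets $(g^{(j)})^{-1}(S_n)$ is a piecewise linear subspace of $X$.
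\item \emph{(\cite[\S8.1]{Tem})} The restriction of $\|\phi\|$ to a piecewise linear subspace is piecewise linear.
\end{enumerate}
\end{theorem}

The next lemma is essentially the computation of the maximality locus on a torus, as in \cite{Tem}. We include a direct proof.

\begin{lemma}\label{skeleton}
Let $x$ be a real valuation on a function field $F$ of dimension $n$, extending that of $k$, and let $g\in(F^\times)^n$. If $\|\dlog g\|(x)\geq1$, then $g(x)\in S_n$.
\end{lemma}

\begin{proof}
Suppose not. Choose a Laurent polynomial $G=\sum c_\alpha T^\alpha$ with as few terms as possible such that $|G(g)|<\max|c_\alpha g^\alpha|$. All its terms have the same absolute value at $g$. Dividing by one of them, we may assume that this value is $1$ and that $c_0=1$.

If every exponent is divisible by $p$, replace $G$ by $\sum c_\alpha^{1/p}T^{\alpha/p}$. This preserves all the conditions. After finitely many such steps, some exponent $\alpha$ has a coordinate $\alpha_i$ prime to $p$.

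The polynomial $G_i=T_i\,\partial G/\partial T_i$ has fewer terms than $G$, and its largest term has absolute value $1$. So $|G_i(g)|=1$ by minimality. The identity
\[
G_i(g)\dlog g=\pm\, d(G(g))\wedge\bigwedge_{j\neq i}\frac{dg_j}{g_j}
\]
now gives $\|\dlog g\|(x)\leq|G(g)|<1$, a contradiction.
\end{proof}

\subsection{Logarithmic forms}

We return to an arbitrary ACVF $k$.

\begin{definition}
Let $F$ be a valued function field of dimension $n$. A form $\phi\in(\Omega^n_{F/k})^{\otimes m}$ is \emph{logarithmic} on $F$ if $\phi\in F^\circ\cdot(\dlog g)^{\otimes m}$ for some $g\in(F^\times)^n$.
\end{definition}

Since $F^\circ$ is a valuation ring, the modules $F^\circ\dlog g$ are totally ordered by inclusion. This gives a descent principle. Let $E\supseteq F$ be a valued field obtained by a separable algebraic extension or by an extension of the constants. Suppose that
\begin{equation}\label{span}
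\frac{dw}{w}\in\sum_{f\in F^\times}E^\circ\,\frac{df}{f}\qquad\text{for all }w\in E^\times.
\end{equation}
Then a form over $F$ that is logarithmic on $E$ lies in $E^\circ(\dlog g)^{\otimes m}$ for some $g\in(F^\times)^n$. As $E^\circ\cap F=F^\circ$, it is logarithmic on $F$.

\begin{lemma}\label{tame}
\begin{enumerate}[label=(\alph*)]
\item A strictly henselian valued field of residue characteristic $p$ with divisible value group has no proper extension of degree less than $p$.
\item Let $F'/F$ be a finite extension of valued function fields with $[F'F^\sh:F^\sh]<p$. Then $F'/F$ is separable, and a form over $F$ that is logarithmic on $F'$ is logarithmic on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be strictly henselian and let $[E:E_0]=e<p$. The extension is separable. Its defect and its residue degree are powers of $p$, so both equal $1$. Hence $(|E^\times|:|E_0^\times|)=e$, which proves (a).

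For (b), take $E_0=F^\sh$ and $E=F'F^\sh$. Condition \eqref{span} holds for $E_0$, because $E_0^\circ$ is ind-\'etale over $F^\circ$ and $|E_0^\times|=|F^\times|$.

Choose $\theta_1,\dots,\theta_e\in E$ whose values represent $|E^\times|/|E_0^\times|$. Each $\theta_i^e$ is an element of $E_0$ times a unit with residue $1$. By Hensel's lemma that unit is an $e$-th power, so we may assume $\theta_i^e\in E_0$. Since $e$ is a unit, \eqref{span} holds for $w=\theta_i$. Every $w\in E^\times$ is a sum $\sum c_i\theta_i$ with $c_i\in E_0$ and $|w|=\max|c_i\theta_i|$. Thus
\[
\frac{dw}{w}=\sum_{c_i\neq0}\frac{c_i\theta_i}{w}\Big(\frac{dc_i}{c_i}+\frac{d\theta_i}{\theta_i}\Big),
\]
and \eqref{span} holds for $E$.
\end{proof}

The following lemma rests on the multiplicativity of tensor product norms over an algebraically closed field; compare \cite{Poi} and \cite{BY}. We prove the case that we need.

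\begin{lemma}\label{base-change}
Let $k$ be maximally complete and let $F/k$ be a valued function field. There are a maximally complete ACVF $k_1\supseteq k$ and a valuation on $F_1=\operatorname{Frac}(F\otimes_kk_1)$, extending those of $F$ and $k_1$, such that:
\begin{enumerate}[label=(\alph*)]
\item $|F_1^\times|=|k_1^\times|$;
\item a form over $F$ that is logarithmic on $F_1/k_1$ is logarithmic on $F/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the divisible hull of $|F^\times|$. Adjoin to $k$ variables whose values form a $\mathbb{Q}$-basis of $\Delta/|k^\times|$, take the algebraic closure, and pass to a maximal immediate extension. This gives a maximally complete ACVF $k_1$ with value group $\Delta$ and residue field $\wt k$.

For $w\in F\otimes_kk_1$, write $w=\sum f_i\otimes a_i$ with $(f_i)$ separated, and put $|w|=\max|f_i||a_i|$. Expanding in a separated basis shows that this is the least value of $\max|f_i||a_i|$ over all expressions of $w$. So it is well defined, and it is a submultiplicative norm.

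Let $\gr$ denote the graded ring of the filtration by values. Separated bases on both sides identify $\gr(F\otimes_kk_1)$ with $\gr F\otimes_{\gr k}\gr k_1$. Since $\wt k_1=\wt k$, the second factor gives this ring a grading by the torsion-free group $\Delta/|k^\times|$. Each graded piece is free of rank one over the domain $\gr F$, and is generated by a unit. Ordering the group and comparing leading terms shows that the ring is a domain. Hence the norm is multiplicative, and (a) follows.

With $w$ as above, $dw/w=\sum(f_ia_i/w)\,df_i/f_i$. So \eqref{span} holds for $F_1$, which gives (b).
\end{proof}

\section{Projections of bounded local degree}\label{sec:projections}

\subsection{Preliminaries}

\subsubsection{Reduction of cycles}
We use Chow forms as in \cite[\S I.3]{Kol}. Let $W$ be an effective cycle of pure dimension $d$ on $\PP^N_k$. Its Chow form $\Ch_W(\ell_0,\dots,\ell_d)$ is an $\mathrm{SL}_{d+1}$-invariant polynomial in the coefficients of $d+1$ linear forms. It vanishes exactly when the forms have a common zero on $W$. If $\ell_1,\dots,\ell_d$ cut $W$ in a finite set, with intersection cycle $\sum Q_i$, then $\Ch_W$ is a non-zero multiple of $\prod\ell_0(Q_i)$ as a polynomial in $\ell_0$.

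Normalize $\Ch_W$ to have Gauss norm $1$. Its reduction is the Chow form of a cycle $\wt W$ on $\PP^N_{\wt k}$ of the same dimension and degree. Gauss's lemma gives the following fact, for any ACVF $C\supseteq k$.

\begin{lemma}\label{specialization}
Let $\ell_1,\dots,\ell_d$ be linear forms over $C^\circ$ whose reductions cut $\wt W$ in a finite set. Then they cut $W$ in a finite set, and the zero-cycle $W\cdot\ell_1\cdots\ell_d$ reduces to $\wt W\cdot\wt\ell_1\cdots\wt\ell_d$. \qed
\end{lemma}

In particular, the $\wt C$-points of $\wt W$ are exactly the reductions of the $C$-points of $W$.

We also recall two facts from \cite[\S\S12.3--12.4]{Ful}. Consider a $d$-dimensional effective cycle and a linear space of codimension $d$.
\begin{itemize}
\item The intersection multiplicities at the isolated points of the intersection add up to at most the degree of the cycle.
\item At an isolated point, the intersection multiplicity is at least the multiplicity of the cycle. Equality holds if the linear space meets the tangent cone only in its vertex.
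\end{itemize}

\subsubsection{Covers of discs}

\begin{lemma}\label{disc}
Let $C$ be an ACVF, let $\Gamma\subseteq\A^N_C$ be a closed subscheme, and let $t:\Gamma\to\A^1$ be finite. Let $\Gamma'\subseteq\Gamma$ be a principal open subscheme, and let $f_1,\dots,f_s\in\mathcal{O}(\Gamma')$. Fix $P\in\Gamma(C)$ and $b\in C^\times$, and let $D$ be the open disc of radius $|b|$ about $t(P)$.

Assume that the points of $\Gamma(C)$ above $D$ are integral and have only finitely many distinct reductions. Let $\mathcal{T}$ be the set of those with the same reduction as $P$. Assume further that:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal{T}\subseteq\Gamma'$, and no $f_i$ has a zero on $\mathcal{T}$;
\item $t$ is \'etale at every point of $\mathcal{T}$;
\item every fibre of $\mathcal{T}\to D$ has fewer than $p$ points.
\end{enumerate}
Give $C(\tau)$ the Gauss valuation. Then there is $Q\in\Gamma'(C(\tau)^\alg)$ with $t(Q)=t(P)+b\tau$ and $|f_i(Q)|=|f_i(P)|$ for all $i$.
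\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[$(*)$] Above every $t_0\in D$ there is $Q\in\mathcal{T}$ with $|f_i(Q)|=|f_i(P)|$ for all $i$.
\end{itemize}
Fix the number and the degrees of the polynomials describing the data, and the number of reductions. Then the hypotheses and $(*)$ are first-order statements. By Theorem \ref{robinson}, we may assume that the valuation of $C$ is real and complete.

By model completeness, $t^{-1}(D^\an)$ is covered by finitely many disjoint open unit polydiscs. The part $\mathcal{T}^\an$ lying in the polydisc about $P$ is therefore open and closed. So it is a finite \'etale cover of $D^\an$ of degree less than $p$. The Galois closure of each of its components has degree prime to $p$. By \cite[Theorem 6.3.2]{Ber}, tame finite \'etale Galois covers of a disc over $C$ are trivial. Hence there is a section through $P$ over a closed disc containing $t(P)$ and $t_0$. The $f_i$ pull back to invertible functions on that disc, and such functions have constant absolute value. This proves $(*)$.

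Now let $C$ be arbitrary. Give $C(\tau)$ the valuation for which $|\tau|<1$, while $|\tau|>|c|$ for every $c\in C$ with $|c|<1$. The hypotheses persist over $C(\tau)^\alg$ by model completeness. Apply $(*)$ over that field with $t_0=t(P)+b\tau$. Then coarsen the valuation by the convex subgroup generated by $|\tau|$. The coarsening is unchanged on $C$, is the Gauss valuation on $C(\tau)$, and preserves the equalities $|f_i(Q)|=|f_i(P)|$.
\end{proof}

\subsection{A bound for multiplicities}

For the rest of this section, $k$ is maximally complete and $F$ is a valued function field of dimension $n\geq1$ with $|F^\times|=|k^\times|$. We fix a finite set $H\subseteq F^\times$ and a non-zero form $\eta\in\Omega^n_{F/k}$.

Choose a smooth affine variety $U$ with function field $F$, on which the elements of $H$ are invertible and $\eta$ generates $\omega_U$. Normalizing a projective closure of $U$, we obtain a normal projective variety $Y\supseteq U$ and an effective ample Cartier divisor $L$ with support $Y\setminus U$. We may assume that $L$ is very ample. Put
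\[
V_r:=H^0(Y,\mathcal{O}(rL))\subseteq F,\qquad V_r^\circ:=V_r\cap F^\circ,
\]
and let $\wt V_r$ be the image of $V_r^\circ$ in $\wt F$. By Theorem \ref{separated}, $V_r$ has an orthonormal basis. Therefore
\begin{equation}\label{dimension}
\dim_{\wt k}\wt V_r=\dim_kV_r=\frac{(L^n)}{n!}r^n+O(r^{n-1}).
\end{equation}

Fix $r\geq1$, and embed $Y$ in $\PP^N$ by an orthonormal basis of $V_{r+1}$. Each $s\in V_{r+1}^\circ$ corresponds to a linear form $X_s$ over $k^\circ$, and $U=Y\setminus\{X_1=0\}$. Let $P\in Y(F)$ be the generic point, and let $\xi\in\PP^N(\wt F)$ be its reduction. Multiplicities and tangent cones at $\xi$ are taken over an algebraic closure of $\wt F$.

\begin{proposition}\label{multiplicity}
Let $W$ be an effective cycle of pure dimension on $\PP^N_{\wt k}$ whose support lies in that of $\wt Y$. Then
\[
\mult_\xi W\leq\frac{\deg W}{\dim V_r}.
\]
\end{proposition}

\begin{proof}
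We may assume that $\xi$ lies on $W$. Identify the points of the chart $X_1\neq0$ with the linear functionals $w$ on $\wt V_{r+1}$ satisfying $w(1)=1$. Let $Z$ be the closure of $\xi$ over $\wt k$ in this chart. It is an irreducible affine variety with coordinate ring $\wt k[\wt V_{r+1}]\subseteq\wt F$. By upper semicontinuity, $W$ has multiplicity at least $\mult_\xi W$ at every point of $Z(\wt k)$.

Put $q=\dim V_r$. By \eqref{dimension}, $\wt V_r$ is a $q$-dimensional space of functions on $Z$. Since $\dim\wt V_1\geq2$, there is a function $\ell\in\wt V_1$ that is non-constant on $Z$. So for general points $z_1,\dots,z_q\in Z(\wt k)$:
\begin{itemize}
\item the values $\ell(z_i)$ are distinct;
\item there are $s_1,\dots,s_q\in\wt V_r$ with $s_i(z_j)=\delta_{ij}$.
\end{itemize}
Let $\Lambda\subseteq\PP^N$ be the span of the $z_i$. We claim that the $z_i$ are the only points of $\Lambda\cap\wt Y$ in our chart.

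Indeed, let $w=\sum c_jz_j$ be such a point, with $\sum c_j=1$. Lift $\ell$ to $V_1^\circ$ and $s_i$ to $V_r^\circ$. The quadric $X_1X_{\ell s_i}-X_\ell X_{s_i}$ vanishes on $Y$, so its reduction vanishes at $w$. This says that
\[
c_i\,\ell(z_i)=w(\ell s_i)=w(\ell)\,w(s_i)=c_i\,w(\ell).
\]
The $\ell(z_i)$ are distinct, so only one $c_i$ is non-zero. This proves the claim.

Now cut $W$ by $\dim W$ general hyperplanes containing $\Lambda$. By the claim, each $z_i$ is an isolated point of the intersection. Hence $q\cdot\mult_\xi W\leq\deg W$.
\end{proof}

By \eqref{dimension}, we may and do take $r$ so large that, with $L'=(r+1)L$,
\begin{equation}\label{large}
\frac{(L'^n)}{\dim V_r}<n!+1,\qquad\frac{\big((K_Y+(n+1)L')\cdot L'^{\,n-1}\big)}{\dim V_r}<(n+1)!+1.
\end{equation}
Proposition \ref{multiplicity} then gives
\[
\mu:=\mult_\xi\wt Y\leq n!.
\]

\subsection{Two finite projections}

We shall choose linear forms $G_0,\dots,G_{n+1}$ over $k^\circ$. We may impose on their reductions any non-empty open condition defined over an extension of $\wt k$, because $\wt k$ is infinite. We may then impose any non-empty open condition over $k$, because each residue class is Zariski dense.

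\emph{The first projection.} Choose $G_0,\dots,G_n$ with $\wt G_0(\xi)\neq0$, and put
\[
y_i:=(G_i/G_0)(P)\in F^\circ,\qquad\ell_i:=G_i-y_iG_0\qquad(1\leq i\leq n).
\]
For a general choice the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item The forms $\wt G_0,\dots,\wt G_n$ have no common zero on $\wt Y$.
\item The space $\wt\ell_1=\dots=\wt\ell_n=0$ meets the tangent cone of $\wt Y$ at $\xi$ only in its vertex.
\item The finite morphism $\pi=(G_0:\dots:G_n):Y\to\PP^n$ is separable.
\end{enumerate}

Let $R\subseteq Y$ be the reduced closure of the locus in $U$ where $\pi$ is not \'etale. It is empty or of pure dimension $n-1$. It is bounded above by the ramification divisor of $\pi$, whose class is $K_Y+(n+1)L'$. So Proposition \ref{multiplicity} and \eqref{large} give
\[
\nu:=\mult_\xi\wt R\leq(n+1)!.
\]

\emph{The second projection.} Transform $G_0,\dots,G_n$ by a matrix in $\mathrm{GL}_{n+1}(k^\circ)$ with general reduction. This preserves $R$ and (P1)--(P3), and achieves the following.
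\begin{enumerate}[label=(P\arabic*),start=4]
\item The forms $\wt G_0,\dots,\wt G_{n-1}$ have no common zero on $\wt R$.
\item If $\xi\in\wt R$, the space $\wt\ell_1=\dots=\wt\ell_{n-1}=0$ meets the tangent cone of $\wt R$ at $\xi$ only in its vertex.
\end{enumerate}
For (P4), note that $\wt\pi(\wt R)$ misses a general point of $\PP^n$. For (P5), the tangent cone of $\wt R$ lies in that of $\wt Y$, so by (P2) it meets the kernel of $d\wt\pi$ only in the vertex. Its image under $d\wt\pi$ is a cone of dimension $n-1$ in an $n$-dimensional space, and a general line through the origin meets that cone only at the origin.

By Lemma \ref{specialization} and the facts recalled after it, we obtain two statements.
\begin{enumerate}[label=(\Alph*)]
\item Let $t_0\in F^\alg$ with $|t_0-y_n|<1$. The fibre cycle of $\pi$ above $(y_1,\dots,y_{n-1},t_0)$ reduces to $\wt Y\cdot\wt\ell_1\cdots\wt\ell_n$, which lies in $\wt G_0\neq0$. Exactly $\mu$ of its points, counted with multiplicity, reduce to $\xi$.
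\item Exactly $\nu$ points of $R\cdot\ell_1\cdots\ell_{n-1}$, counted with multiplicity, reduce to $\xi$.
\end{enumerate}

\emph{A primitive element.} Choose $G_{n+1}$ so that $z:=(G_{n+1}/G_0)(P)$ generates the separable extension $F/k(y)$, where $y=(y_1,\dots,y_n)$. We also require that $\wt G_{n+1}/\wt G_0$ separate $\xi$ from the other points of $\wt Y\cdot\wt\ell_1\cdots\wt\ell_n$. Put
\[
\Psi(Y_1,\dots,Y_n,Z):=\frac{\Ch_Y(ZG_0-G_{n+1},\,G_1-Y_1G_0,\,\dots,\,G_n-Y_nG_0)}{\Ch_Y(G_0,\dots,G_n)}.
\]
The denominator is a unit by (P1). So $\Psi$ has coefficients in $k^\circ$, and it is monic in $Z$. The roots of $\Psi(y,Z)$ are the values of $G_{n+1}/G_0$ on the fibre cycle through $P$. By (A), $\wt z$ is a root of multiplicity $\mu$ of its reduction. Writing $\Psi^{[\mu]}$ for the $\mu$-th Hasse derivative in $Z$, we get
\begin{equation}\label{psi}
\Psi(y,z)=0,\qquad|\Psi^{[\mu]}(y,z)|=1.
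\end{equation}

Finally, put
\[
K:=k(y_1,\dots,y_{n-1}),\qquad J:=\frac{dy_1\wedge\dots\wedge dy_n}{\eta},\qquad H^+:=H\cup\{J,\Psi^{[\mu]}(y,z)\}.
\]

\begin{proposition}\label{fibration}
Assume $p>n!$. There are $a\in K^\alg\subseteq F^\alg$ and $b\in k^\times$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $[K^\sh(a):K^\sh]\leq(n+1)!$, $|a|\leq1$ and $|y_n-a|\leq|b|\leq1$.
\item Put $K'=K(a)$ and give $K'(\tau)$ the Gauss valuation. There is a $K$-embedding of fields $\sigma:F\to K'(\tau)^\alg$ with $\sigma(y_n)=a+b\tau$ and $|\sigma h|=|h|$ for all $h\in H^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the generic fibre of the map $Y\setminus\{G_0=0\}\to\A^{n-1}$ given by $G_1/G_0,\dots,G_{n-1}/G_0$. It is an affine curve over $K$ with function field $F$. We embed it in affine space by dividing the homogeneous coordinates by $G_0$. The function $t=G_n/G_0$ is finite on $\Gamma$, and $P\in\Gamma(F)$ satisfies $t(P)=y_n$. Put $C=F^\alg$.

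Let $\mathcal{R}$ be the set of points of $(R\cap\Gamma)(C)$ that reduce to $\xi$. These are points of the zero-cycle in (B), which is defined over $K$. Let $Q\in\mathcal{R}$. The automorphisms of $K^\alg/K^\sh$ preserve the valuation and act trivially on the residue field. So all conjugates of $Q$ over $K^\sh$ reduce to $\xi$. Counted with multiplicity, they contribute at least $[K^\sh(Q):K^\sh]$ points to the cycle. Hence
\[
[K^\sh(Q):K^\sh]\leq\nu\leq(n+1)!.
\]

If $\mathcal{R}$ is empty, put $a=0$ and $b=1$. Otherwise choose $Q\in\mathcal{R}$ with $|y_n-t(Q)|$ minimal, put $a=t(Q)$, and choose $b\in k$ with $|b|=|y_n-a|$. Here $b\neq0$, because $y_n$ is transcendental over $K$. In both cases (a) holds.

We apply Lemma \ref{disc} to $\Gamma_C$, with $\Gamma'=(\Gamma\cap U)_C$ and the functions in $H^+$. By (A), the points above $D$ are integral and have finitely many reductions. Also by (A), the fibres of $\mathcal{T}\to D$ have at most $\mu<p$ points. The set $\mathcal{T}$ lies in $U$ because $X_1(\xi)\neq0$. It misses $R$ by the choice of $b$. Thus $t$ is \'etale on $\mathcal{T}$, and neither $J$ nor any element of $H$ vanishes there. By \eqref{psi}, the remaining element of $H^+$ has absolute value $1$ on $\mathcal{T}$.

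We obtain a point $Q$ of $\Gamma$ with $|h(Q)|=|h|$ for $h\in H^+$ and $t(Q)=y_n+b\tau_0$, where $\wt\tau_0$ is transcendental over $\wt C$. Put $\tau=\tau_0+(y_n-a)/b$. Then $t(Q)=a+b\tau$, and the valuation induced on $K'(\tau)$ is the Gauss valuation. The point $Q$ is algebraic over $K'(\tau)$ and lies above the generic point of $\Gamma$. It defines $\sigma$.
\end{proof}

\section{The maximality locus}\label{sec:proof}

The aim of this section is the following theorem.

\begin{theorem}\label{main}
Let the valuation of $k$ be real and complete, and assume $p>(n+1)!$. Let $X$ be a compact quasi-smooth strictly $k$-analytic space of pure dimension $n$, and let $\phi\in H^0(X,\omega_X^{\otimes m})$ be non-zero, with $m\geq1$. Then $M(\phi)$ is a compact piecewise linear subspace of $X$.
\end{theorem}

The proof has three steps.
\begin{description}
\item[Step 1:] By induction on $n$, we show that a form is no larger at a given valuation than at a suitable valuation induced from $E_n$.
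\item[Step 2:] It follows that a form with $\|\phi\|\leq1$ on an affinoid is logarithmic at every valuation of the function field in that affinoid, of any rank. By compactness, finitely many tuples $g$ witness this.
\item[Step 3:] The maximality locus lies in the union of the corresponding skeleta $g^{-1}(S_n)$.
\end{description}

\subsection{Comparison with the Gauss valuation}

\begin{theorem}\label{comparison}
Let $k$ be a maximally complete ACVF with $p>(n+1)!$. Let $F$ be a valued function field of dimension $n$ with $|F^\times|=|k^\times|$. Let $H\subseteq F^\times$ be finite and let $0\neq\eta\in\Omega^n_{F/k}$. Then there are $c\in k^\times$ and a $k$-embedding of fields $\iota:F\to E_n$ such that:
\begin{enumerate}[label=(\alph*)]
\item $|\iota h|=|h|$ for all $h\in H$;
\item $|\iota\eta/du|=|c|$;
\item $c^{-1}\eta$ is logarithmic on $F$, for the given valuation.
\end{enumerate}
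\end{theorem}

\begin{proof}
We induct on $n$. For $n=0$, take $c=\eta$. Let $n\geq1$, and use the notation of Section \ref{sec:projections}. Choose $a$, $b$ and $\sigma$ as in Proposition \ref{fibration}. For $h\in H^+$, choose $c_h\in k$ with $|c_h|=|h|$.

Since $[K^\sh(a):K^\sh]<p$, the extension $K'/K$ is separable. So
\[
\eta':=dy_1\wedge\dots\wedge dy_{n-1}
\]
is a non-zero form on $K'$. The field $K'$ has dimension $n-1$, and its value group is $|k^\times|$ because this group is divisible.

\emph{Reduction to finitely many functions on $K'$.} Regard $k(y)$ as a subfield of $K'(\tau)$ by $y_n\mapsto a+b\tau$. Let $\Psi_0\in k(y)[Z]$ be the minimal polynomial of $z$. Write each $h\in H^+$ as $r_h(z)$ with $r_h\in k(y)[Z]$. The existence of $\sigma$ says that the sentence
\begin{equation}\label{sentence}
\exists Z\ \Big(\Psi_0(Z)=0\ \text{ and }\ |r_h(Z)|=|c_h|\text{ for all }h\in H^+\Big)
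\end{equation}
holds in $K'(\tau)^\alg$.

By quantifier elimination, \eqref{sentence} is equivalent to a Boolean combination of inequalities $|A|\leq|B|$ with $A,B\in K'[\tau]$. The equivalence holds in every ACVF into which the field $K'(\tau)$ is embedded. Let $H'\subseteq K'^\times$ consist of the non-zero coefficients of these polynomials, together with the non-zero elements among $y_1,\dots,y_{n-1},a$. Apply the induction hypothesis to $(K',H',\eta')$, and call the result $c'$ and $\iota':K'\to E_{n-1}$.

\emph{Construction of $\iota$.} Extend $\iota'$ to $K'(\tau)\to E_{n-1}(u_n)\subseteq E_n$ by $\tau\mapsto u_n$. The valuation of $E_{n-1}(u_n)$ is the Gauss valuation in $u_n$. So the values of all the polynomials $A$ and $B$ are preserved, and \eqref{sentence} holds in $E_n^\alg$. This gives a $k$-embedding $\iota:F\to E_n^\alg$ with
\[
\iota|_K=\iota'|_K,\qquad\iota y_n=\iota'a+bu_n,\qquad|\iota h|=|h|\quad(h\in H^+).
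\]

We check that the image lies in $E_n$. The $\iota y_i$ belong to $E_n^\circ$, and $\iota z$ is a root of the monic polynomial $\Psi(\iota y,Z)\in E_n^\circ[Z]$. We have $|\Psi^{[\mu]}(\iota y,\iota z)|=1$, so the residue of $\iota z$ is a root of multiplicity at most $\mu$ of the reduction. All conjugates of $\iota z$ over the strictly henselian field $E_n$ have the same residue. Hence $[E_n(\iota z):E_n]\leq\mu<p$. By Lemma \ref{tame}(a), $\iota z\in E_n$. This constructs $\iota$ and proves (a).

\emph{Proof of (b).} Put $c=c'b/c_J$. The form $\iota'\eta'$ has top degree in $u_1,\dots,u_{n-1}$, so $\iota'\eta'\wedge d(\iota'a)=0$. Therefore
\[
\iota\eta=\frac{b}{\iota J}\;\iota'\eta'\wedge du_n,
\]
and (b) follows from the same statement for $\iota'$.

\emph{Proof of (c).} On the valued field $F'=F(a)\subseteq F^\alg$ we have $\eta'\wedge da=0$. Hence
\[
c^{-1}\eta=\frac{c_J}{J}\cdot\frac{\eta'}{c'}\wedge d\Big(\frac{y_n-a}{b}\Big).
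\]
Here $c_J/J$ is a unit, $\eta'/c'$ is logarithmic on $K'\subseteq F'$, and $(y_n-a)/b$ is integral. So $c^{-1}\eta$ is logarithmic on $F'$. Since $K^\sh\subseteq F^\sh$, we have $[F^\sh(a):F^\sh]\leq(n+1)!<p$. Lemma \ref{tame}(b) shows that $c^{-1}\eta$ is logarithmic on $F$.
\end{proof}

\subsection{Finitely many logarithmic charts}

\begin{theorem}\label{finite-charts}
Let the valuation of $k$ be real and complete, and assume $p>(n+1)!$. Let $V\subseteq\A^N_k$ be a smooth connected closed subvariety of dimension $n$. Assume that
\[
X:=\{x\in V^\an:|T_i(x)|\leq1\text{ for all }i\}
\]
is non-empty. Let $0\neq\phi\in H^0(V,\omega_V^{\otimes m})$ and put $\gamma=\max_X\|\phi\|$. Then $\gamma\in|k^\times|$, and there are a dense principal open $V'\subseteq V$ and \'etale maps $g^{(1)},\dots,g^{(s)}:V'\to\Gm^n$ such that
\begin{equation}\label{certificate}
\min_j\big|\phi/(\dlog g^{(j)})^{\otimes m}\big|\leq\gamma\qquad\text{on }X\cap V'^{\an}.
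\end{equation}
\end{theorem}

\begin{proof}
The space $X$ contains a polydisc on which $\phi$ does not vanish, and $\|\phi\|$ is positive at its Gauss point. So $\gamma>0$. Put $F=k(V)$.

\emph{Case 1: $k$ is maximally complete and $|k^\times|=\R_{>0}$.} Scale $\phi$ so that $\gamma=1$. Give $F$ any valuation, of any rank, that extends the valuation of $k$ and satisfies $|T_i|\leq1$ for all $i$. We claim that $\phi$ is logarithmic on $F$.

Take $F_1/k_1$ as in Lemma \ref{base-change}, and write $\phi=f\eta^{\otimes m}$. Apply Theorem \ref{comparison} over $k_1$, with $H$ consisting of $f$ and the non-zero $T_i$. We obtain $c$ and $\iota:F_1\to E_n(k_1)$ with $|\iota T_i|\leq1$ and $|\iota\phi/du^{\otimes m}|=|fc^m|$.

Suppose that $|fc^m|>1$. Lemma \ref{transfer} gives an embedding $F\to E_n(k)$ under which the $T_i$ are integral and $|\phi/du^{\otimes m}|>1$. It induces a real valuation on $F$, which is a point $x\in X$. By \eqref{gauss} and \eqref{inf}, $\|\phi\|(x)>1$. This is impossible.

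So $|fc^m|\leq1$, and $\phi=(fc^m)(\eta/c)^{\otimes m}$ is logarithmic on $F_1$. By Lemma \ref{base-change} it is logarithmic on $F$, which proves the claim.

Consider now the following conditions on a point of $V$ with coordinates in an ACVF containing $k$:
\begin{itemize}
\item its coordinates are integral;
\item no non-zero element of $k[V]$ vanishes at it;
\item for every $g\in(F^\times)^n$ with $\dlog g\neq0$, the function $\phi/(\dlog g)^{\otimes m}$ has absolute value greater than $1$ at it.
\end{itemize}
By the claim, no point satisfies them all. By the compactness theorem of first-order logic, finitely many of them are already inconsistent. After shrinking $V'$ so that the finitely many tuples $g$ define \'etale maps to $\Gm^n$, we obtain \eqref{certificate}.

\emph{Case 2: $k$ is arbitrary.} Choose a maximally complete ACVF $k'\supseteq k$ with value group $\R_{>0}$. Let $\gamma'>0$ be the maximum of $\|\phi\|$ on $X_{k'}$. Over $k'$ the infimum in \eqref{inf} runs over more tuples, so $\gamma'\leq\gamma$.

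Case 1 gives $V'$ and $g^{(j)}$ over $k'$, with bound $\gamma'$. Fix their number and the degrees of polynomials describing them. Let $\Theta(\lambda)$ say that there exist $V'$ and $g^{(j)}$ of this shape satisfying \eqref{certificate}, with $|\lambda|$ in place of $\gamma$, at all integral points of $V'$. This is a first-order formula with parameters in $k$. By model completeness, if such an inequality holds at all rational points over an ACVF, then it holds at all points of the corresponding Berkovich space.

By \eqref{inf}, any such family bounds $\|\phi\|$ by $|\lambda|$. So for $\lambda\in k'$, the formula $\Theta(\lambda)$ holds exactly when $|\lambda|\geq\gamma'$. By quantifier elimination, this subset of $k'$ is a Boolean combination of discs defined over $k$. Hence $\gamma'\in|k^\times|$.

Choose $\lambda\in k$ with $|\lambda|=\gamma'$. By model completeness, $\Theta(\lambda)$ holds in $k$. This gives a family over $k$ with bound $\gamma'$. It follows that $\gamma\leq\gamma'$, so $\gamma=\gamma'$.
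\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known}(a), the maximum $\gamma$ of $\|\phi\|$ exists and $M(\phi)$ is compact. As before, $\gamma>0$.

By Elkik's algebraization theorem \cite[Th\'eor\`eme 7 and the remarks following it]{Elk}, $X$ has a finite cover by affinoid domains
\[
X_\alpha=\{x\in V_\alpha^\an:|T_i(x)|\leq1\text{ for all }i\},
\]
where each $V_\alpha$ is a smooth connected closed subvariety of an affine space. It suffices to show that every non-empty $M(\phi)\cap X_\alpha$ is a piecewise linear subspace of $X_\alpha$.

The module $H^0(X_\alpha,\omega^{\otimes m})$ is generated by finitely many algebraic forms, each of bounded seminorm. The ring $k[V_\alpha]$ is dense in $\mathcal{O}(X_\alpha)$. So there is an algebraic form $\phi_\alpha$ with $\|\phi-\phi_\alpha\|<\gamma$ on $X_\alpha$. By the ultrametric inequality, $\|\phi_\alpha\|$ has maximum $\gamma$ on $X_\alpha$, and its maximality locus is $M(\phi)\cap X_\alpha$.

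Apply Theorem \ref{finite-charts} to $\phi_\alpha$, and put
\[
X':=X_\alpha\cap V'^{\an},\qquad\Sigma:=X'\cap\bigcup_j(g^{(j)})^{-1}(S_n).
\]
Let $x\in M(\phi)\cap X_\alpha$. Since $\|\phi_\alpha\|(x)>0$, the point $x$ lies above the generic point of $V_\alpha$. In particular $x\in X'$. By \eqref{certificate}, for some $j$ we have
\[
\gamma=\|\phi_\alpha\|(x)\leq\gamma\cdot\|\dlog g^{(j)}\|(x)^m.
\]
Lemma \ref{skeleton} now shows that $x\in\Sigma$. Therefore
\[
M(\phi)\cap X_\alpha=\{x\in\Sigma:\|\phi_\alpha\|(x)=\gamma\}.
\]
By Theorem \ref{known}(b) and (c), this is a level set of a piecewise linear function on a piecewise linear subspace, at a level $\gamma\in|k^\times|$. So it is a piecewise linear subspace.
\end{proof}

In particular, we obtain the finiteness of the skeleton of Kontsevich and Soibelman in the following form.

\begin{corollary}
Let $V$ be a smooth proper connected variety of dimension $n$ over $\mathbb{C}_p$, or over the completed algebraic closure of $\mathbb{F}_p((t))$, with $p>(n+1)!$. The maximality locus of every non-zero pluricanonical form on $V$ is a compact piecewise linear subspace of $V^\an$ of dimension at most $n$. If $\omega_V$ is torsion, this subspace does not depend on the form.
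\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and its proof. If $\omega_V$ is torsion, any two non-zero pluricanonical forms have proportional powers. Taking powers and scaling do not change the maximality locus.
\end{proof}

\begin{remark}\label{small-primes}
The bounds $\mu\leq n!$ and $\nu\leq(n+1)!$ hold in every residue characteristic. The hypothesis on $p$ is used three times: to split the cover of the disc in Proposition \ref{fibration}, to show that $\iota z\in E_n$, and to descend a logarithmic form from $F(a)$ to $F$. For $p\leq(n+1)!$ the extensions involved may be wildly ramified, and our argument gives no conclusion. The deduction of Theorems \ref{finite-charts} and \ref{main} from the conclusion of Theorem \ref{comparison} is valid for every $p$.
\end{remark}

\end{document}
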